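\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbf T}
\newcommand{\W}{\mathbf W}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Quenched critical percolation clusters on Galton--Watson trees: optimal conditions on the offspring law}}
\author{Claude}
\date{Autonomous unpublished manuscript}

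\begin{document}
\maketitle

\begin{abstract}
We study critical percolation on a fixed realisation of a supercritical Galton--Watson tree whose offspring variable $Z$ may vanish and need not have regular tails. We show that the root cluster, conditioned to be large, is asymptotically an annealed conditioned cluster grafted onto a short piece of the quenched incipient infinite cluster. When we condition on the height, or on the size being at least $n$, the only hypothesis is $\mathbf E[Z\log^+Z]<\infty$, and without it the quenched and annealed probabilities are not comparable. When we condition on the exact size, the bound $\mathbf P(Z>x)=O(x^{-3/2})$ suffices, and no weaker tail bound does. We also obtain the quenched Gromov--Hausdorff--Prokhorov scaling limit in the whole domain of attraction of every stable law of index $\alpha\in(1,2]$.
\end{abstract}

\tableofcontents

\section{Introduction}

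Let $\T$ be a Galton--Watson tree with root $\rho$, law $\bP$ and offspring variable $Z$ of mean $\mu\in(1,\infty)$. Leaves are allowed. By a theorem of Lyons \cite{Ly}, the percolation threshold of $\T$ is almost surely $p=1/\mu$ when $\T$ is infinite. We write $\P_\T$ for the \emph{quenched} law of bond percolation on $\T$ with parameter $p$, and $\P=\bE[\P_\T(\cdot)]$ for the \emph{annealed} law. The root cluster $\C$ is viewed as a plane tree, with size $\#\C$ and height $H(\C)$. Under $\P$ it is a critical Galton--Watson tree with offspring variable $\xi\sim\mathrm{Binomial}(Z,p)$.

Archer and Lions \cite[Theorem 1.5]{AL} proved that $\C$, conditioned on its exact size or height, has the same scaling limit under $\P_\T$ as under $\P$. They assume that $Z\ge1$, and that either $Z$ has finite variance or $\bP(Z>x)\sim cx^{-\alpha}$ with $\alpha\in(1,2)$. The aim of this paper is to determine how far the agreement between the quenched and annealed clusters extends, including to offspring laws for which no scaling limit exists.

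We condition on events $\{\C\in E_n\}$, abbreviated to $E_n$, and we put $\pi_n=\P(E_n)$. A set $E$ of finite plane trees is \emph{hereditary} if a tree belongs to $E$ whenever the subtree rooted at one of its vertices does.

\begin{assumption}\label{ass}
We have $\bE[Z\log^+Z]<\infty$, and we are in one of the following cases.
\begin{enumerate}[(a)]
\item (Hereditary case.) The sets $E_n$ are hereditary and decreasing, $\pi_n>0$, and every tree in $E_n$ has at least $n$ vertices.
\item (Exact height.) $E_n=\{H=n\}$.
\item (Exact size.) $E_n=\{\#=n\}$, and either $\bP(Z>x)=O(x^{-3/2})$, or $Z$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$.
\end{enumerate}
\end{assumption}

Case (a) covers the events that the size, the height, the width or the number of leaves is at least $n$.

Let $\T_k$ be generation $k$ of $\T$, let $\W_k=\mu^{-k}\#\T_k$ and let $\W=\lim_k\W_k$. Our first result concerns the probability of the conditioning event.

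\begin{theorem}\label{thm:prob}
Under Assumption \ref{ass}, $\P_\T(E_n)/\P(E_n)\to\W$ for $\bP$-almost every $\T$.
\end{theorem}

The second result describes the conditioned cluster. Let $\F_k$ be generated by the first $k$ generations of $\T$, and let $\P_{\T,k}=\bE[\P_\T(\cdot)\mid\F_k]$. This law is quenched up to generation $k$ and annealed afterwards. When $\T$ is infinite, choose $v$ uniformly in $\T_k$, sample $\C$ from $\P_{\T,k}(\cdot\mid v\in\C)$, and erase the strict descendants of $v$. The result is a plane tree $\tau$ with a marked leaf in generation $k$. We call it the \emph{trunk} and denote its law by $\Q_{\T,k}$. We write $\tau\circ t$ for the tree obtained by grafting a tree $t$ onto the marked leaf. Set
\[
k_n=\lceil 5\log_\mu(1/\pi_n)\rceil,\qquad
E_n^\tau=\begin{cases}E_n&\text{in case (a)},\\ \{H=n-k_n\}&\text{in case (b)},\\ \{\#=n-\#\tau+1\}&\text{in case (c)}.\end{cases}
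\]
Let $\widehat\P_{\T,n}$ be the law of $\tau\circ t$, where $\tau$ has law $\Q_{\T,k_n}$ and, given $\tau$, the tree $t$ has the \emph{annealed} law $\P(\cdot\mid E_n^\tau)$. (If $E_n^\tau$ is empty, $t$ is a single vertex.)

\begin{theorem}\label{thm:law}
Under Assumption \ref{ass}, let $(F_n)$ be any sequence of functions from finite plane trees to $[0,1]$. Then, for $\bP$-almost every infinite $\T$,
\[
\E_\T[F_n(\C)\mid E_n]-\widehat\E_{\T,n}[F_n]\longrightarrow0 .
\]
Moreover, $\log\#\tau/\log(1/\pi_n)\to0$ in probability under $\Q_{\T,k_n}$.
\end{theorem}

No continuity is required of $F_n$, but the exceptional null set may depend on the sequence. Whenever $\pi_n$ decays polynomially, the trunk has only $n^{o(1)}$ vertices. This leads to the scaling limit.

Suppose that $Z$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Let $(S_m)$ be the random walk with steps distributed as $\xi-1$. Choose $a_n$ so that $S_n/a_n$ converges in law to a variable $X$ with $\E[e^{-sX}]=e^{s^\alpha}$, and choose integers $b_n$ with $b_n/a_{b_n}\sim n$. Let $d$ be the graph distance and $\nu$ the counting measure. We denote by $\mathcal T_\alpha^{=1}$, $\mathcal T_\alpha^{\ge1}$, $\mathcal T_\alpha^{H=1}$ and $\mathcal T_\alpha^{H\ge1}$ the stable tree with branching mechanism $s^\alpha$, conditioned to have mass $1$, mass at least $1$, height $1$ and height at least $1$.

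\begin{theorem}\label{thm:ghp}
Let $Z$ be in the domain of attraction of a stable law of index $\alpha\in(1,2]$. For $\bP$-almost every infinite $\T$, in the pointed Gromov--Hausdorff--Prokhorov (GHP) topology,
\begin{align*}
(\C,\tfrac{a_n}{n}d,\tfrac1n\nu,\rho)&\overset{(d)}{\longrightarrow}\mathcal T_\alpha^{=1}&&\text{under }\P_\T(\cdot\mid\#\C=n),\\
(\C,\tfrac1nd,\tfrac1{b_n}\nu,\rho)&\overset{(d)}{\longrightarrow}\mathcal T_\alpha^{H=1}&&\text{under }\P_\T(\cdot\mid H(\C)=n).
\end{align*}
The same holds with $\ge$ in place of $=$ throughout.
\end{theorem}

One might hope that the $Z\log Z$ condition is also enough for the exact size. It is not, and both tail conditions in Assumption \ref{ass} are sharp.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[(a)]
\item If $\bE[Z\log^+Z]=\infty$, then $\P_\T(E_n)/\P(E_n)\to0$ in probability, for each of the three types of events in Assumption \ref{ass}.
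\item Let $\omega\ge1$ be any function tending to infinity. There are an offspring law with $Z\ge1$, $\mu=2$, $\bE[Z\log Z]<\infty$ and $\bP(Z>x)=O(\omega(x)x^{-3/2})$, and a sequence $n_j\to\infty$, such that almost surely
\[
\P_\T(\#\C=n_j)/\P(\#\C=n_j)\to0,\qquad\text{although }\W>0 .
\]
If $\omega(x)/\log x\to\infty$, then the geometry differs too. There are $\kappa_j$ such that $H(\C)/\kappa_j\to0$ in probability under $\P(\cdot\mid\#\C=n_j)$, while $\P_\T(H(\C)>\kappa_j\mid\#\C=n_j)\to1$ almost surely.
\end{enumerate}
\end{theorem}

\begin{remark}
For $E_n=\{H\ge n\}$, Theorem \ref{thm:prob} was proved by Michelen \cite{Mi} when $Z\ge1$ has a fourth moment, and by Archer and Vogel \cite{AV} under the hypotheses of \cite{AL} recalled above. For $E_n=\{\#\ge n\}$ and the same hypotheses, it is \cite[Theorem 1.3]{AL}. The extension to leaves, to slowly varying corrections and to $\alpha=2$ with infinite variance in Theorem \ref{thm:ghp} was anticipated in \cite[Remark 1.2]{AL}, but not proved there. We do not treat the exact size for regularly varying tails of index $1$, nor the conditioned law when the $Z\log Z$ condition fails.
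\end{remark}

\begin{remark}
For fixed $j$, the law of the first $j$ generations under $\Q_{\T,k}$ is that of percolation on $\T$ biased by $\W_k^{-1}\sum_{v\in\C\cap\T_j}\W_{k-j}(\T^v)$, where $\T^v$ is the subtree rooted at $v$. As $k\to\infty$ it converges to the law of the quenched incipient infinite cluster of \cite{Mi}. By Theorem \ref{thm:law}, this is therefore the local limit under all our conditionings.
\end{remark}

\paragraph{Sketch of proof.} Two independent clusters rarely share a vertex in generation $k_n$, so $\P_\T$ can be replaced by $\P_{\T,k_n}$. Grafting annealed trees onto typical trunks then produces trees in $E_n$ of total probability about $\W\pi_n$. It remains to show that nothing else contributes. For this we observe that $X(\T)=\P_\T(E_n)/\pi_n$ almost satisfies the equation $X(\T)=p\sum_{w\in\T_1}X(\T^w)$ satisfied by $\W$. We telescope this relation over the generations, and control the accumulated error by a weak-type inequality (Lemma \ref{lem:weak}). This inequality loses no logarithm, which is why we reach the $Z\log Z$ condition. For the exact size we also need estimates on the law of $S_m$ that remain valid when there is no local limit theorem.

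The exponent $3/2$ can be understood as follows. An atom of $Z$ at $K$, of mass $K^{-\alpha}$, is too large to be used by a tree with somewhat fewer than $K^\alpha$ vertices. The remaining walk has drift of order $-d$, where $d=K^{1-\alpha}$, and overcoming this drift has probability $e^{-cKd}$. The conditioned tree therefore prefers to use one vertex of a suitable rare degree, of probability $e^{-\kappa}$, if $\kappa\ll Kd$. The annealed tree places this vertex at height of order $1/d$, but $\T$ contains no such vertex before a generation of order $\kappa$. There is room for $1/d\ll\kappa\ll Kd$ exactly when $\alpha<3/2$.

Several ingredients come from earlier work. Cutting at a logarithmic depth is used in \cite{Mi,AV}. The variance bound through two clusters is that of \cite{AL}, and is in the spirit of \cite{BS}. The trunk is a size-biased tree as in \cite{Ke,LPP}. Hereditary conditionings were treated by He \cite{He} for annealed local limits, also by matching a lower bound with the total mass. Extracting a Bernoulli part from a random walk is classical \cite{Mc}.

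\paragraph{Organisation.} Section \ref{sec:back} collects background. In Section \ref{sec:trunk} we prove the weak-type inequality and study the trunk. Section \ref{sec:her} reduces Theorems \ref{thm:prob} and \ref{thm:law} to four conditions and checks them in the hereditary case. Sections \ref{sec:height} and \ref{sec:size} check them for the exact height and size. Theorems \ref{thm:ghp} and \ref{thm:sharp} are proved in Sections \ref{sec:ghp} and \ref{sec:sharp}.

\section{Background}\label{sec:back}

We write $|v|$ for the generation of $v$. Positive constants $c,C$ depend only on the law of $Z$, unless stated otherwise.

\subsection{The supercritical tree}

By the Kesten--Stigum theorem \cite{KS,LPP}, if $\bE[Z\log^+Z]<\infty$ then $\bE[\W]=1$ and $\W>0$ almost surely on survival, and otherwise $\W=0$. In the first case $\overline\W=\sup_k\W_k$ is integrable. Indeed, at the first $k$ with $\W_k>x$, the law of large numbers shows that $\W=\mu^{-k}\sum_{v\in\T_k}\W(\T^v)$ exceeds $x/2$ with conditional probability bounded below.

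\subsection{The annealed cluster}

The variable $\xi$ has mean $1$ and charges both $0$ and $1$. Let $g$ be its generating function, and put
\[
\phi(\lambda)=\E[\xi(1\wedge\lambda\xi)],\qquad\psi(z)=g(1-z)-1+z .
\]
The function $\phi$ is increasing and concave, $\phi(0+)=0$, and $\phi(\lambda)\ge\lambda$ for $\lambda\le1$. Elementary inequalities give, for $z\in(0,1]$,
\begin{equation}\label{eq:psi}
cz\phi(z)\le\psi(z)\le z\phi(z),\qquad1-g'(1-z)\le\phi(z),\qquad\bE[Z(1\wedge zZ)]\le C\phi(z).
\end{equation}
If $\bE[Z\log^+Z]<\infty$, then for every $a>1$,
\begin{equation}\label{eq:llogl}
\sum_{i\ge0}\phi(a^{-i})<\infty,\qquad\text{and hence}\qquad\phi(\lambda)\log(1/\lambda)\to0\quad\text{as }\lambda\to0 .
\end{equation}

Let $f_m(x)=\P(S_m=x)$. A forest of $y$ independent annealed clusters has size $m$ with the probability that $S$ first hits $-y$ at time $m$, which is $\frac ymf_m(-y)$; see \cite[Section 6.1]{Pi}. Since $f_m\le Cm^{-1/2}$, we have
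\begin{equation}\label{eq:tail}
\P(\#\C\ge n)\le Cn^{-1/2}.
\end{equation}
Let $Y_k$ be the size of generation $k$ of $\C$, let $V_k=Y_0+\dots+Y_{k-1}$, and let
\[
h_n(V,Y)=\frac{f_{n-V}(-Y)}{n-V}.
\]
Then $\P(\#\C=n-s)=h_n(s,1)$ and, for $x<n$,
\begin{equation}\label{eq:hybrid}
\P_{\T,k}(\#\C=n,\ V_k\le x)=\E_\T[Y_kh_n(V_k,Y_k);\ V_k\le x].
\end{equation}
For $s\in(0,1]$ we have $\E[e^{-s(\xi-1)}]\le1+Cs\phi(s)$, so Doob's inequality gives
\begin{equation}\label{eq:left}
\P\big(\min_{i\le m}S_i\le-y\big)\le\exp(-sy+Cms\phi(s)).
\end{equation}
If $V_k>x$, then some generation has more than $x/k$ vertices. Applying \eqref{eq:left} to the forest above the first such generation, we obtain
\begin{equation}\label{eq:short}
\P(\#\C\le m,\ V_k>x)\le\exp(-sx/k+Cms\phi(s)).
\end{equation}

Suppose now that $Z$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Then so is $\xi$, because $\xi-pZ$ is centred with finite variance. Also $\phi(\lambda)\le C\lambda^\beta$ for some $\beta>0$, and $a_n$ is regularly varying with index $1/\alpha$. Gnedenko's local limit theorem \cite[Section 50]{GK} states that
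\begin{equation}\label{eq:llt}
\sup_x|a_mf_m(x)-f_\infty(x/a_m)|\to0,
\end{equation}
where the density $f_\infty$ is bounded, continuous and positive at $0$.

\subsection{Decoupling at generation $k$}

\begin{lemma}\label{lem:dec}
For every $[0,1]$-valued function $F$, we have $\bE\big[(\E_\T[F(\C)]-\E_{\T,k}[F(\C)])^2\big]\le\mu^{-k}$.
\end{lemma}
\begin{proof}
Let $\C^1,\C^2$ be two clusters, independent given $\T$. Let $\mathcal H$ be generated by $\F_k$ and by the first $k$ generations of both clusters, as subsets of $\T$. The left-hand side equals
\[
\E[F(\C^1)F(\C^2)]-\E\big[\E[F(\C^1)\mid\mathcal H]\,\E[F(\C^2)\mid\mathcal H]\big].
\]
Given $\mathcal H$, the two clusters are independent unless they share a vertex of $\T_k$. The expected number of shared vertices is $\mu^kp^{2k}=\mu^{-k}$.
\end{proof}

\section{The law of the trunk}\label{sec:trunk}

In this section we prove the weak-type inequality on which all our almost sure estimates rest, and apply it to the trunk.

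\subsection{A weak-type inequality}

For a measurable function $\Xi\ge0$ of a tree, let
\[
\Sigma_k\Xi=\sum_{v\in\T,\ |v|<k}\mu^{-|v|}\,\Xi(\T^v).
\]
Markov's inequality bounds the probability that $\Sigma_k\Xi$ is large by a multiple of $k\bE[\Xi]$. The next lemma removes the factor $k$.

\begin{lemma}\label{lem:weak}
For $i\ge1$, let $k_i\ge1$ and let $\mathcal X_i$ be a finite family of such functions. Suppose that $\bE[\Xi]\le\eta_i$ for all $\Xi\in\mathcal X_i$, that $\bE[\max_{\mathcal X_i}\Xi]\le\eta_i^*$, and that
\[
\sum_i\Big(\eta_i^*+\big(\eta_i^*\log(2k_i\#\mathcal X_i)\big)^2\Big)<\infty .
\]
Then almost surely $\limsup_i\big(\max_{\mathcal X_i}\Sigma_{k_i}\Xi-k_i\eta_i\overline\W\big)\le0$.
\end{lemma}
\begin{proof}
We drop the index $i$. Fix $\eps\in(0,1)$, and put $\Xi^*=\max_{\mathcal X}\Xi$ and $\delta=1/(2k^2\#\mathcal X)$. A term of $\Sigma_k\Xi$ is \emph{small} if it is at most $\delta$.

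\textbf{Small terms.} Given $\F_j$, the sum of the small terms in generation $j$ has mean at most $\eta\W_j$ and variance at most $\delta\eta^*\W_j$. By the inequalities of Minkowski and Chebyshev, the probability that the small terms add up to more than $k\eta\overline\W+\eps$ for some $\Xi\in\mathcal X$ is at most $\#\mathcal X\,k^2\delta\eta^*/\eps^2\le\eta^*/\eps^2$.

\textbf{Other terms.} Let $y_v=\mu^{-|v|}\Xi^*(\T^v)$ if this exceeds $\delta$, and $y_v=0$ otherwise. The expected number of nonzero $y_v$ is at most $C\eta^*/\delta$, so it is finite. Let $x_v$ be the sum of $y_w$ over $w\in\T^v$. The terms that are not small add up to at most $x_\rho$. Since $\sum_j(s\wedge\mu^j)\one\{\delta\mu^j<s\}\le Cs\log(1/\delta)$ for all $s\ge0$, we have
\begin{equation}\label{eq:m}
\bE[1\wedge x_v\mid v\in\T]\le\mu^{-|v|}m,\qquad\text{where }m=C\eta^*\log(1/\delta).
\end{equation}
Let $\Psi(x)=1\wedge x^2$. We write $\Psi(x_\rho)$ as the telescoping sum of $\Psi(x_v)-\sum_w\Psi(x_w)$ over $v\in\T$, where $w$ runs over the children of $v$. As $x_v-y_v=\sum_wx_w$, this gives
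\begin{equation}\label{eq:tele}
\Psi(x_\rho)\le\sum_v\big(\Psi(x_v)-\Psi(x_v-y_v)\big)+\sum_v\sum_{w\ne w'}(1\wedge x_w)(1\wedge x_{w'}),
\end{equation}
where $w,w'$ are children of $v$.

For $|v|=j$ we can write $x_v-y_v=\mu^{-j}z_j(\T^v)$, where the function $z_j$ is nonincreasing in $j$. The expectation of the first sum in \eqref{eq:tele} is therefore at most
\[
\sum_j\mu^j\,\bE\big[\Psi(\mu^{-j}(z_j+\Xi^*))-\Psi(\mu^{-j}z_j)\big]=\bE\int_0^{\Xi^*}\sum_j\Psi'\big(\mu^{-j}(z_j+u)\big)\,du\le\frac{2\eta^*}{1-p}.
\]
Here we used that $\Psi'(x)=2x\one\{x<1\}$, and that its argument decreases by a factor of at least $\mu$ from each $j$ to the next.

Let $\mathcal R_M$ be the event that every $v\in\T$ has at most $M\mu^{|v|}$ children. By \eqref{eq:m}, the expectation on $\mathcal R_M$ of the second sum in \eqref{eq:tele} is at most
\[
m^2\sum_j\mu^{-j}\bE[Z^2;\ Z\le M\mu^j]\le CMm^2 .
\]
Hence $\bP(x_\rho>\eps,\ \mathcal R_M)\le C\eps^{-2}(\eta^*+Mm^2)$. Both of our probability bounds are summable in $i$, and $\bP(\mathcal R_M^c)\le\sum_j\mu^j\bP(Z>M\mu^j)\le C/M$. The Borel--Cantelli lemma concludes the proof.
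\end{proof}

\begin{corollary}\label{cor:weak}
Let $\Xi_i\ge0$ satisfy $\bE[\Xi_i]\le\eta_i$, where $\eta_i>0$ and $\sum_i\eta_i<\infty$. Almost surely, $\Sigma_k\Xi_i\to0$ along every sequence of pairs $(i,k)$ with $i\to\infty$ and $k\eta_i\to0$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:weak} with $\mathcal X_i=\{\Xi_i\}$ and $k_i=\lceil\eps/\eta_i\rceil$, and let $\eps\downarrow0$ along a sequence.
\end{proof}

\subsection{The trunk is small}

Write $\tau_v$ for the trunk obtained from $\C$ by marking $v$. By the definition of $\Q_{\T,k}$,
\begin{equation}\label{eq:mark}
\W_k\,\Q_{\T,k}[G]=\E_{\T,k}\Big[\sum_{v\in\C\cap\T_k}G(\tau_v)\Big].
\end{equation}
Under $\Q_{\T,k}$, given the first $k$ generations, the $Y_k-1$ unmarked vertices of generation $k$ carry independent annealed clusters.

\begin{lemma}\label{lem:trunk}
Suppose that $\bE[Z\log^+Z]<\infty$. For almost every infinite $\T$, the following hold.
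\begin{enumerate}[(a)]
\item $\Q_{\T,k}[1\wedge\lambda(Y_k+V_k/k)]\to0$ along every sequence of pairs $(k,\lambda)$ with $k\ge1$ and $k\phi(\lambda)\to0$.
\item $k^{-1}\log\#\tau\to0$ in probability under $\Q_{\T,k}$ as $k\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $w\ne\rho$, let $\sigma_w=1+\sum_{w'}\overline\W(\T^{w'})$, where $w'$ runs over the siblings of $w$. Let $v\in\T_k$ have ancestral line $\rho,v_1,\dots,v_k=v$. Then $\E_\T[Y_j\mid v\in\C]\le\sum_{i=1}^k\sigma_{v_i}$ for all $j\le k$. By Jensen's inequality and the subadditivity of $x\mapsto1\wedge x$,
\[
\W_k\,\Q_{\T,k}[1\wedge\lambda(Y_k+V_k/k)]\le2\mu^{-k}\sum_{v\in\T_k}\sum_{i=1}^k(1\wedge\lambda\sigma_{v_i})\le2\Sigma_k\Xi^\lambda,
\]
where $\Xi^\lambda(\T)=p\sum_{w\in\T_1}(1\wedge\lambda\sigma_w)\overline\W(\T^w)$. Since $\overline\W$ is integrable, Jensen's inequality and \eqref{eq:psi} give $\bE[\Xi^\lambda]\le C\phi(\lambda)$. Part (a) follows from Corollary \ref{cor:weak} with $\Xi_i=\Xi^{2^{-i}}$, from \eqref{eq:llogl}, and from monotonicity in $\lambda$.

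For (b), take $\lambda=e^{-\delta k}$ in (a), which \eqref{eq:llogl} allows. With probability tending to one, $Y_k+V_k\le ke^{\delta k}$. By \eqref{eq:tail}, again with probability tending to one, none of the clusters above generation $k$ has more than $e^{3\delta k}$ vertices. As $\delta>0$ is arbitrary, (b) follows.
\end{proof}

Part (b) is the last assertion of Theorem \ref{thm:law}.

\section{Conditioning on a hereditary event}\label{sec:her}

\subsection{A criterion for all three conditionings}

In all cases $\pi_n\le Cn^{-1/2}$, by \eqref{eq:tail}. Hence $\sum_n\mu^{-k_n}\pi_n^{-2}<\infty$. By Lemma \ref{lem:dec}, for every sequence of $[0,1]$-valued functions $F_n$,
\begin{equation}\label{eq:dec}
\E_\T[F_n(\C)]=\E_{\T,k_n}[F_n(\C)]+o(\pi_n)\qquad\text{almost surely}.
\end{equation}

\begin{proposition}\label{prop:crit}
Suppose that $\bE[Z\log^+Z]<\infty$, and that there are deterministic sets $\G_n$ of trunks, marked in generation $k_n$, with the following properties.
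\begin{enumerate}[(i)]
\item For large $n$, the map $(\tau,t)\mapsto\tau\circ t$ on $\{\tau\in\G_n,\ t\in E_n^\tau\}$ is injective and takes values in $E_n$.
\item $\P(E_n^\tau)/\pi_n\to1$ uniformly over $\tau\in\G_n$.
\item $\Q_{\T,k_n}(\G_n)\to1$ for almost every infinite $\T$.
\item $\limsup_n\P_\T(E_n)/\pi_n\le\W$ almost surely.
\end{enumerate}
Then the conclusions of Theorems \ref{thm:prob} and \ref{thm:law} hold.
\end{proposition}
\begin{proof}
If $\T$ is finite, then $\W=0$ and $\P_\T(E_n)=0$ for large $n$. Suppose that $\T$ is infinite, and let $E_n'$ be the image of the map in (i). Under $\P_{\T,k}$, the subtree of $\C$ at a vertex $v\in\C\cap\T_k$ is an annealed cluster independent of $\tau_v$. So \eqref{eq:mark} and (i)--(iii) give, with $k=k_n$,
\[
\E_{\T,k}[F_n(\C);E_n']=\W_k\sum_{\tau\in\G_n}\Q_{\T,k}(\tau)\,\E[F_n(\tau\circ\C);E_n^\tau]=\pi_n\big(\W\,\widehat\E_{\T,n}[F_n]+o(1)\big).
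\]
By \eqref{eq:dec}, the same asymptotics hold for $\E_\T[F_n(\C);E_n']$. The choice $F_n=1$ gives $\P_\T(E_n')\sim\W\pi_n$, and then (iv) gives $\P_\T(E_n\setminus E_n')=o(\pi_n)$. Both theorems follow.
\end{proof}

\subsection{Proof of Theorems \ref{thm:prob} and \ref{thm:law} in case (a)}

Let $\G_n$ consist of the trunks in which no subtree rooted in generation $k_n$ belongs to $E_n$. Then (i) and (ii) are immediate. The probability of the complement of $\G_n$ is at most $\Q_{\T,k_n}[1\wedge\pi_nY_{k_n}]$, so (iii) follows from Lemma \ref{lem:trunk}(a) and \eqref{eq:llogl}.

For (iv), let $E$ be hereditary with probability $\pi$. Let $E^\circ$ consist of the trees in $E$ for which no child of the root carries a subtree in $E$. By heredity,
\[
\P(E^\circ)=\pi-(1-g(1-\pi))=\psi(\pi)\le\pi\phi(\pi).
\]
Suppose that $\C\in E$. Starting at the root, move to a child whose subtree is in $E$ for as long as this is possible. Either we reach generation $k$, or we stop earlier at a subtree in $E^\circ$. Therefore
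\begin{equation}\label{eq:her}
\frac{\P_\T(E)}\pi\le\mu^{-k}\sum_{v\in\T_k}\frac{\P_{\T^v}(E)}\pi+\Sigma_k\Xi,\qquad\Xi(\T)=\frac{\P_\T(E^\circ)}\pi,\qquad\bE[\Xi]\le\phi(\pi).
\end{equation}
The first term on the right has conditional mean $\W_k$ given $\F_k$, and its mean square distance from $\W_k$ is at most $\mu^{-k}\pi^{-2}$.

Fix $a>1$. For each $i$ such that some $\pi_n$ lies in $(a^{-i-1},a^{-i}]$, take the first such $n$, and apply \eqref{eq:her} to $E_n$ with $k=\lceil3i\log_\mu a\rceil$. The first term tends to $\W$ almost surely, by the Borel--Cantelli lemma. The second tends to $0$, by Corollary \ref{cor:weak} and \eqref{eq:llogl}. Since the events $E_n$ decrease, $\limsup_n\P_\T(E_n)/\pi_n\le a\W$ along the full sequence. Letting $a\downarrow1$ proves (iv).\qed

\section{Conditioning on the height}\label{sec:height}

We now check the conditions of Proposition \ref{prop:crit} in case (b). Let $q_m=\P(H(\C)\ge m)$. Then $q_{m+1}=1-g(1-q_m)$ and $\pi_m=\psi(q_m)$. By \eqref{eq:psi} and the convexity of $g$,
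\begin{equation}\label{eq:q}
\pi_m\ge cq_m^2,\qquad q_{m+1}\ge(1-\phi(q_m))q_m,\qquad(1-\phi(q_m))\pi_m\le\pi_{m+1}\le\pi_m .
\end{equation}
In particular $k=k_n\le C\log(1/q_n)$, so $k\phi(4q_n)\to0$ by \eqref{eq:llogl}.

We claim that for large $n$ we have $k<n$ and $q_m\le2q_n$ for $n-k\le m\le n$. This follows by downward induction on $m$. If $q_{m+1}\le2q_n$, then $q_m\le4q_n$ because $g'(1)=1$, and so $q_m\le q_n(1-\phi(4q_n))^{-k}\le2q_n$. The induction cannot reach $m=0$, since $q_0=1$.

Let $\G_n$ consist of the trunks of height less than $n$. The marked vertex is then the only vertex of generation $k$ in $\tau\circ t$ with descendants in generation $n$, which gives (i). By \eqref{eq:q} and the claim, $\pi_{n-k}\sim\pi_n$, which is (ii). The complement of $\G_n$ has probability at most $\Q_{\T,k}[1\wedge2q_nY_k]$, so Lemma \ref{lem:trunk}(a) gives (iii). Finally, a union bound over generation $k$ gives
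\begin{equation}\label{eq:hup}
\P_{\T,k}(H(\C)=n)\le\W_k\,\pi_{n-k},
\end{equation}
and (iv) follows from \eqref{eq:dec}.\qed

\section{Conditioning on the size}\label{sec:size}

This section treats case (c). The sets $\G_n$ will contain only trunks with fewer than $n/2$ vertices. Condition (i) is then automatic, since the marked vertex is the only one in its generation whose subtree has more than $n/2$ vertices.

\subsection{Offspring laws in a stable domain of attraction}

By \eqref{eq:llt}, $\pi_n\sim f_\infty(0)/(na_n)$, so $k=k_n=O(\log n)$. The same estimate shows that $h_n(V,Y)\le C\pi_n$ whenever $V\le n/2$, and that $h_n(V,Y)\sim\pi_n$ uniformly over $V,Y\le n^{1/4}$. Take $\G_n=\{\#\tau\le n^{1/4}\}$. Then (ii) holds, and (iii) follows from Lemma \ref{lem:trunk}(b).

By \eqref{eq:short} with $s=n^{-1/2}$, the probability $\P(\#\C=n,\ V_k>n/2)$ decays faster than any power of $n$. Its $\P_{\T,k}$ counterpart is thus almost surely $o(\pi_n)$. By \eqref{eq:dec}, \eqref{eq:hybrid} and \eqref{eq:mark}, on survival,
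\[
\P_\T(\#\C=n)=\W_k\,\Q_{\T,k}[h_n(V_k,Y_k);\ V_k\le n/2]+o(\pi_n)\sim\W\pi_n .
\]
The last step uses (iii) and bounded convergence. This proves (iv).\qed

\subsection{Tails of order $x^{-3/2}$: random walk estimates}

For the rest of the section, $\bP(Z>x)=O(x^{-3/2})$, so that $\phi(s)\le Cs^{1/2}$. Finite variance has just been treated, so we may assume that $\E[\xi^2]=\infty$, that is, $\phi(s)/s\to\infty$ as $s\to0$.

Let $N$ be a large power of $2$, and let $N\le n\le2N$. Define $\theta,\lambda,\eta,L$ by
\[
\theta=N^{-2/3},\qquad\lambda\phi(\lambda)=\theta,\qquad\eta=\phi(\lambda),\qquad L=N\lambda^2 .
\]
We shall see that $f_m(x)$ varies on the scale $1/\lambda$ in $x$ and on the scale $1/\theta$ in $m$. The two properties of $\phi$ above give
\begin{equation}\label{eq:scales}
\begin{gathered}
\lambda=o(\eta),\qquad cN^{-4/9}\le\lambda=o(N^{-1/3}),\qquad cN^{1/9}\le L=o(N^{1/3}),\\
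L\eta=N^{1/3}\lambda\to0,\qquad N\lambda\eta^2=N^{-1/3}/\lambda\to\infty .
\end{gathered}
\end{equation}
In particular, a polynomial factor in front of $e^{-AL}$ can be absorbed by changing $A$. We write $\nabla$ for the difference operator on $\mathbb Z$.

\begin{lemma}\label{lem:smooth}
Let $A\ge1$. For large $N$ there are positive functions $\gamma_m$, $m\ge N/4$, with $\sup_x|\gamma_m(x)-f_m(x)|\le e^{-AL}$, such that
\[
|\nabla\log\gamma_m|\le C\sqrt A\,\lambda,\qquad|\nabla^2\gamma_m|\le CA\lambda^2\gamma_m,\qquad x\mapsto\log\gamma_m(x)+Cx^2/N\text{ is convex}.
\]
The constant $C$ does not depend on $A$. These three properties are preserved under taking positive mixtures of translates.
\end{lemma}
\begin{proof}
The last assertion is clear, since sums of log-convex functions are log-convex.

With a fixed probability $c_0>0$, a step of $S$ is uniform on $\{-1,0\}$. Let $J=\lfloor c_0N/16\rfloor$. Among $m\ge N/4$ steps, at least $2J$ are of this type, except with probability $e^{-cN}$. Hence $f_m=b*r_m+O(e^{-cN})$, where $b(x)=4^{-J}\binom{2J}{J+x}$ and $r_m$ is a nonzero sub-probability measure.

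Let $R=\lceil\sqrt{2AJL}\rceil=o(N)$. We have $\nabla\log b(x)=\log\frac{J-x}{J+x+1}$. So on $[-R,R]$ the first differences of $\log b$ are $O(\sqrt A\lambda)$, and the second differences lie in $[-C/N,0]$. Also $b(\pm R)\le e^{-R^2/J}\le e^{-2AL}$, by Hoeffding's inequality. Define $\tilde b$ by continuing $\log b$ affinely outside $[-R,R]$. Then $|\tilde b-b|\le e^{-2AL}$, and $\tilde b$ has the three properties because $1/N\le\lambda^2$. Take $\gamma_m=\tilde b*r_m$.
\end{proof}

\begin{lemma}\label{lem:low}
There is a constant $C_0$ such that $\pi_n\ge e^{-C_0L}$ for large $N$ and $N\le n\le2N$.
\end{lemma}
\begin{proof}
Let $K=N\lambda$ and $\chi(j)=(1\wedge\lambda j)\one\{j\le K\}$. By \eqref{eq:scales}, $\E[\xi;\xi>K]\le CK^{-1/2}=o(\eta)$, so $\E[\xi\chi(\xi)]\sim\eta$. Let $s=M\sqrt{\lambda/\eta}=o(1)$, where $M$ is a large constant. Define two laws by
\[
\P(\xi^\pm=j)=(1\pm s\chi(j))\,\P(\xi=j)\qquad(j\ge1),
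\]
with the remaining mass at $0$. Their means differ from $1$ by $\pm(1+o(1))MN^{-1/3}$. Since $\E[\chi(\xi)^2]\le\theta$ and $\E[\chi(\xi)]\le\lambda$, their densities with respect to the law of $\xi$ have second moment at most $1+Cs^2\theta=1+CM^2\lambda^2$. The two laws agree above $K$, so we can take i.i.d.\ pairs $(\xi_i^-,\xi_i^+)$ with $|\xi_i^+-\xi_i^-|\le K$. Put
\[
S^{(j)}=\sum_{i\le j}(\xi_i^+-1)+\sum_{j<i\le n}(\xi_i^--1),\qquad0\le j\le n .
\]
The tails of $\xi^\pm$ are at most $Cx^{-3/2}$. By truncation and Chebyshev's inequality, $S^{(0)}$ and $S^{(n)}$ lie within $CN^{2/3}$ of their means with probability at least $1/2$, where $C$ does not depend on $M$. For large $M$ we then have $S^{(0)}\le0\le S^{(n)}$, and so $|S^{(j)}|\le K$ for some $j$. Hence there is a deterministic $j$ with $\P(|S^{(j)}|\le K)\ge1/(2n+2)$. By the Cauchy--Schwarz inequality,
\[
(2n+2)^{-2}\le\P(|S_n|\le K)\,(1+CM^2\lambda^2)^n .
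\]
Thus $f_n(x)\ge e^{-C_1L}$ for some $|x|\le K$. Since $\lambda K=L$, Lemma \ref{lem:smooth} with $A>C_1$ gives
\[
f_n(-1)\ge\tfrac12e^{-(C_1+2C\sqrt A)L}-e^{-AL}.
\]
We choose $A$ large and use $\pi_n=f_n(-1)/n$.
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $A\ge1$. For large $N$, if $0\le V,V'\le N/4$ and $\Delta:=\lambda|Y-Y'|+\theta|V-V'|\le1$, then
\[
|h_n(V,Y)-h_n(V',Y')|\le C_A\,\Delta\,h_n(V',Y')+e^{-AL}.
\]
\end{lemma}
\begin{proof}
It suffices to prove that, for $N/2\le m\le2N$ and all $x$,
\[
f_m(x+1)=(1+O(\lambda))f_m(x)+O(e^{-AL}),\qquad f_m(x)=(1+O(\theta))f_{m-1}(x)+O(e^{-AL}),
\]
with constants depending on $A$. Indeed, we can then iterate these relations with $A+1$ in place of $A$, and use $1/N\le\theta$ for the factor $1/(n-V)$. The first relation follows from Lemma \ref{lem:smooth}.

For the second, call a step \emph{long} if $\xi>1/\lambda$. This has probability at most $\lambda\phi(\lambda)=\theta$. The number $B$ of long steps among the first $m$ satisfies $\P(B>6N\theta)\le e^{-N\theta}\le e^{-AL}$. By exchangeability,
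\[
\P(S_m=x,\text{ step $m$ is long})=\E[B/m;\ S_m=x]\le C\theta f_m(x)+e^{-AL}.
\]
The rest of $f_m(x)$ equals $\E[\gamma(x-\zeta);\ \xi\le1/\lambda]+O(e^{-AL})$, where $\zeta=\xi-1$ and $\gamma=\gamma_{m-1}$. On this range, Lemma \ref{lem:smooth} gives
\[
\gamma(x-\zeta)=\gamma(x)\big(1-\beta\zeta+O(\lambda^2\zeta^2)\big),\qquad\beta=\nabla\gamma(x)/\gamma(x)=O(\lambda).
\]
Since $\E[\zeta]=0$, we have $|\E[\zeta;\xi\le1/\lambda]|\le\eta$. Also $\lambda^2\E[\zeta^2;\xi\le1/\lambda]\le2\theta$. The expectation is therefore $(1+O(\theta))\gamma(x)$, as required.
\end{proof}

A union bound over $n$ would be too costly for an almost sure statement. The following maximal inequality replaces it.

\begin{lemma}\label{lem:max}
Let $\mathsf w(V,Y)\ge0$, for $0\le V\le N/4$ and $Y\ge1$, be random variables with $\bE[\sum\mathsf w]\le1$. Let $U_n=\sum_{V,Y}\mathsf w(V,Y)h_n(V,Y)$. For every $A\ge1$ and large $N$,
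\[
\bE\Big[\max_{N\le n\le2N}\frac{U_n}{\bE[U_n]+e^{-AL}}\Big]\le C_AN^{1/6}L^{1/3}.
\]
\end{lemma}
\begin{proof}
We may assume that $\bE[\sum\mathsf w]>0$. By \eqref{eq:left} with $s=(L/N)^{2/3}$, there is an integer $y\le C_AN^{2/3}L^{1/3}$ such that $\P(S_m\le-y)\le e^{-AL}$ for all $m\le2N$. Put
\[
\Gamma(x)=\sum_{V,Y}\mathsf w(V,Y)\,\gamma_{N/2-V}(x-Y),\qquad\widetilde U_n=\sum_{|x|\le y}\Gamma(x)f_{n-N/2}(-x).
\]
We have $f_{n-V}(-Y)=\sum_xf_{N/2-V}(x-Y)f_{n-N/2}(-x)$, and each of the ranges $x>y$ and $x<-y$ contributes at most $e^{-AL}$. Hence
\[
\Big|\widetilde U_n-\sum_{V,Y}\mathsf w(V,Y)f_{n-V}(-Y)\Big|\le3e^{-AL}\sum\mathsf w .
\]
Now $n-V\in[3N/4,2N]$, and $\widetilde U_n\le\bE[\widetilde U_n]\max_{|x|\le y}\Gamma(x)/\bE[\Gamma(x)]$. So it suffices to bound the expectation of this last maximum.

By Lemma \ref{lem:smooth}, both $G=\log\Gamma+Cx^2/N$ and $\overline G=\log\bE[\Gamma]+Cx^2/N$ are convex, and $|\nabla\overline G|\le C_A(\lambda+y/N)$ on $[-y,y]$. We can therefore cut $[-y,y]$ into at most
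\[
C_A\big(1+y/\sqrt N+\lambda\sqrt N\big)\le C_AN^{1/6}L^{1/3}
\]
intervals of length at most $\sqrt N$, within each of which $\nabla\overline G$ varies by at most $1/\sqrt N$. On such an interval $G$ lies below its chord, and $\overline G$ lies above its chord minus $1$. So $\Gamma/\bE[\Gamma]=e^{G-\overline G}$ is at most $e$ times the larger of its values at the two endpoints. Each of these values has mean $1$.
\end{proof}

\subsection{Tails of order $x^{-3/2}$: proof of Theorems \ref{thm:prob} and \ref{thm:law}}

Let $\eps=\sqrt{L\eta}\to0$ and $\G_n=\{\#\tau\le\eps/\theta\}$. Condition (ii) follows from Lemmas \ref{lem:low} and \ref{lem:ratio}.

\paragraph{Step 1: condition (iii).} By Lemma \ref{lem:low}, $k=k_n=O(L)$, and so $\theta k=\lambda\eta k\le\lambda$ for large $N$. Let $s=\theta/\eps=o(1)$ and $z=1-\E[e^{-s\#\C}]$. From $1-z=e^{-s}g(1-z)$ we get $\psi(z)\le2s$. By \eqref{eq:psi}, $z\phi(z)\le C\lambda\phi(\lambda)/\eps$, whence $z\le C\lambda/\eps$. Therefore
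\[
\Q_{\T,k}[1-e^{-s\#\tau}]\le\Q_{\T,k}\big[1\wedge(s(V_k+1)+zY_k)\big]\le\Q_{\T,k}\big[1\wedge C\lambda\eps^{-1}(Y_k+V_k/k)\big].
\]
This tends to $0$ by Lemma \ref{lem:trunk}(a), because $k\phi(C\lambda/\eps)\le Ck\eta/\eps=O(\eps)$.

\paragraph{Step 2: an approximate fixed point equation.} Let
\[
u_n(\T)=\P_\T(\#\C=n),\qquad\Xi^n(\T)=\frac1{\pi_n}\Big|u_n(\T)-p\sum_{w\in\T_1}u_n(\T^w)\Big| .
\]
We claim that
\begin{equation}\label{eq:defect}
\max_{N\le n\le2N}\bE[\Xi^n]\le C\eta,\qquad\bE\Big[\max_{N\le n\le2N}\Xi^n\Big]\le CN^{-1/54}.
\end{equation}
From now on let $A=C_0+1$ and $k=\lceil2AL/\log\mu\rceil+1$. Then $k\eta\to0$. By \eqref{eq:short} with $s=\lambda$, and by \eqref{eq:scales},
\begin{equation}\label{eq:short2}
\P(\#\C\le2N,\ V_k>N/8)\le e^{-c/\lambda}\le e^{-AL}.
\end{equation}
For a function $G$ of the first $k$ generations of $\C$ and a marked vertex $v$, write $\langle G\rangle=\E_\T[\sum_{v\in\C\cap\T_k}G]$. Note that $\bE\langle1\rangle=1$. Let $V=V_k$ and $Y=Y_k$. Let $V'$ and $Y'$ be the contributions to $V$ and $Y$ of the subtree rooted at the ancestor of $v$ in generation $1$. Put
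\begin{gather*}
h=h_n(V,Y)\one\{V\le N/4\},\qquad h'=h_n(V',Y')\one\{V'\le N/8\},\\
\Delta=1\wedge\big(\lambda(Y-Y')+\theta(V-V')\big).
\end{gather*}
We apply \eqref{eq:hybrid}, Lemma \ref{lem:dec} and \eqref{eq:short2} to $\T$ at depth $k$, and to each $\T^w$ at depth $k-1$. This gives
\begin{equation}\label{eq:approx}
\bE\big|u_n(\T)-\langle h\rangle\big|\le2e^{-AL},\qquad\bE\Big|p\sum_{w\in\T_1}u_n(\T^w)-\langle h'\rangle\Big|\le2e^{-AL}.
\end{equation}
Let $\mathcal B$ be the event that $\Delta=1$ or $V'>N/8$. On $\mathcal B$ we have $h'=\Delta h'$. Off $\mathcal B$ we have $V\le N/4$, and Lemma \ref{lem:ratio} applies. Hence, in both cases,
\begin{equation}\label{eq:two}
|h-h'|\le h\one_{\mathcal B}+C\Delta h'+e^{-AL},\qquad h\one_{\mathcal B}\le h-h'+C\Delta h'+e^{-AL}.
\end{equation}
Under the probability measure $\bE\langle\cdot\rangle$, the root has $j$ children with probability $j\P(\xi=j)$, and the unmarked children carry independent annealed clusters. In particular $\Delta$ is independent of $(V',Y')$. Given $j$, the mean of $\lambda(Y-Y')+\theta(V-V')$ is at most $(\lambda+\theta k)j\le2\lambda j$. Thus $\bE\langle\Delta\rangle\le2\eta$, and
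\[
\bE\langle\Delta h'\rangle\le2\eta\pi_n .
\]
By \eqref{eq:approx}, $\bE\langle h-h'\rangle\le4e^{-AL}$. The second inequality in \eqref{eq:two} and Lemma \ref{lem:low} now give
\[
\bE\langle h\one_{\mathcal B}\rangle\le C\eta\pi_n .
\]
By \eqref{eq:approx} and the first inequality in \eqref{eq:two},
\[
\pi_n\Xi^n\le\langle h\one_{\mathcal B}\rangle+C\langle\Delta h'\rangle+R_n,\qquad\text{where }R_n\ge0\text{ and }\bE[R_n]\le5e^{-L}\pi_n .
\]
This proves the first part of \eqref{eq:defect}. Since $\mathcal B$ and $\Delta$ do not depend on $n$, both $\langle h\one_{\mathcal B}\rangle$ and $\langle\Delta h'\rangle$ have the form required by Lemma \ref{lem:max}. Therefore
\[
\bE\big[\max_n\Xi^n\big]\le C\eta N^{1/6}L^{1/3}+CNe^{-L}\le CN^{-1/6}\lambda^{-1/3}\le CN^{-1/54},
\]
where the last step uses $\lambda\ge cN^{-4/9}$.

\paragraph{Step 3: condition (iv).} Telescoping over the first $k$ generations gives
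\[
\Big|\frac{u_n(\T)}{\pi_n}-\mu^{-k}\sum_{v\in\T_k}\frac{u_n(\T^v)}{\pi_n}\Big|\le\Sigma_k\Xi^n .
\]
Apply Lemma \ref{lem:weak} to the families $\{\Xi^n:N\le n\le2N\}$, as $N$ runs over the powers of $2$. By \eqref{eq:defect} and $k\eta\to0$, the right-hand side tends to $0$ almost surely. The mean square distance between the sum on the left and $\W_k$ is at most $\mu^{-k}\pi_n^{-2}\le e^{-2L}$, which is summable in $n$. Hence $u_n(\T)/\pi_n\to\W$ almost surely. This completes the proof of Theorems \ref{thm:prob} and \ref{thm:law}.\qed

\section{The scaling limit}\label{sec:ghp}

We first record the annealed version of Theorem \ref{thm:ghp}. Let $\xi$ be aperiodic, critical and in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Then the rescaled contour function and size of $\C$ converge jointly to the conditioned excursion coding the stable tree and to its lifetime. This is \cite[Theorem 3.1]{Du} under the conditioning $\#\C=n$, and \cite[Section 2.5]{DLG} under the conditioning $H(\C)\ge n$. Such convergence implies GHP convergence. The conditioning $\#\C\ge n$ follows by summing over the size, using \eqref{eq:llt}.

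For the conditioning $H(\C)=n$ we use the following argument, in the spirit of \cite{LG}. Condition instead on $n\le H(\C)\le(1+\delta)n$. The limiting excursion is then the one coding $\mathcal T_\alpha^{H=1}$, with heights dilated by a factor in $[1,1+\delta]$ and time dilated accordingly. Consider the leftmost vertex of generation $H(\C)-n$ that has descendants in generation $H(\C)$. By the branching property, its subtree has exactly the law $\P(\cdot\mid H=n)$. This subtree contains the component of $\C$ above generation $\delta n$ in which the leftmost highest vertex lies. The limiting excursion is continuous, and positive inside its lifetime. So the rescaled mass and height of the rest of $\C$ tend to $0$ in probability as $n\to\infty$ and then $\delta\to0$. The annealed convergence follows.

\begin{proof}[Proof of Theorem \ref{thm:ghp}]
Assumption \ref{ass} holds for all four conditionings. In each case $\pi_n\ge n^{-C}$ for large $n$. For the size, this follows from \eqref{eq:llt}. For the height, it follows from \eqref{eq:q} and $\phi(\lambda)\le C\lambda^\beta$, which give $q_n\ge cn^{-1/\beta}$. Hence $k_n=O(\log n)$, and the trunk has $n^{o(1)}$ vertices with probability tending to one.

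The scaling sequences are regularly varying with positive index. So, under $\widehat\P_{\T,n}$, the rescaled trees $\tau\circ t$ and $t$ are at GHP distance $o(1)$ in probability. Given $\tau$, the tree $t$ has law $\P(\cdot\mid E_m)$ with $m=n-o(n)$. The annealed convergence therefore gives the desired limit under $\widehat\P_{\T,n}$. The GHP space is Polish, so it carries a countable convergence-determining family of continuous $[0,1]$-valued functions. We apply Theorem \ref{thm:law} to each of these functions, evaluated at the rescaled cluster.
\end{proof}

\section{Sharpness of the tail conditions}\label{sec:sharp}

\subsection{Proof of Theorem \ref{thm:sharp}(a)}

Fix $k$. We claim that
\[
\limsup_n\bE\big[1\wedge\P_\T(E_n)/\pi_n\big]\le\bE[1\wedge\W_k].
\]
In each case we use Jensen's inequality given $\F_k$. For hereditary events the claim follows from \eqref{eq:her}. For the exact height it follows from \eqref{eq:hup} and \eqref{eq:q}. For the exact size we use the strong ratio limit theorem for centred aperiodic walks (\cite{Ne}; see also \cite[Section 2.3.4]{AD}), which states that $f_{n-V}(-Y)/f_n(-1)\to1$ for fixed $V$ and $Y$. Given $\F_k$, the pair $(V_k,Y_k)$ takes finitely many values, so \eqref{eq:hybrid} gives $\P_{\T,k}(E_n)/\pi_n\to\W_k$. This proves the claim. Since $\W_k\to0$ almost surely, the result follows.\qed

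\subsection{Proof of Theorem \ref{thm:sharp}(b)}

\paragraph{The offspring law.} Let $K_0=3$, and let $K_1<K_2<\cdots$ be rapidly increasing multiples of $8$. Put
\[
D_j=K_j/8,\qquad\kappa_j=\sqrt{K_j},\qquad\omega_j=\min\Big(\log^2K_j,\ \inf_{x\ge\kappa_j}\omega(x)\Big).
\]
Let $\bP(Z=K_j)=\omega_jK_j^{-3/2}$ and $\bP(Z=D_j)=e^{-\kappa_j}$. Place the remaining mass on $\{1,3\}$ in such a way that $\mu=2$. Then $\bP(Z>x)=O(\omega(x)x^{-3/2})$ and $\bE[Z\log Z]<\infty$.

Fix $j$ and drop it from $K_j,D_j,\kappa_j$. In this proof $c$ and $C$ may depend on $K_{j-1}$, but not on $K$ or on later terms, and $K$ is chosen large in terms of these constants and of $j$. A vertex is \emph{small}, \emph{rare} or \emph{large} according as its number of children in $\T$ is at most $K_{j-1}$, equal to $D$, or at least $K$. Let $d=\E[\xi;Z\ge D]$. Given that a vertex is small, $\xi-1$ has mean $-\tilde d$, where $\tilde d\sim d$. Take $n=n_j=\lfloor D/(2\tilde d)\rfloor$. Then
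\[
\kappa d\sim\omega_j/2,\qquad nd\sim K/16,\qquad K^2/n\sim8\omega_j\kappa,\qquad n\bP(Z\ge D)\sim1/8 .
\]
Small steps are bounded by $K_{j-1}$, and take the values $-1$ and $0$ with probability bounded below. The local central limit theorem therefore holds uniformly for them. A rare step is $D/2+O(\sqrt D)$ with probability at least $1/2$. By considering sequences of $m$ steps of which one is rare and the others are small, we get
\begin{equation}\label{eq:cexlow}
\pi_m=f_m(-1)/m\ge ce^{-\kappa}n^{-1/2}\qquad\text{for }n-11\kappa\le m\le n .
\end{equation}

\paragraph{The annealed cluster has a rare vertex near the root.} Let $B$ be the event that $\#\C=n$ and that $\C$ contains either a large vertex or no rare vertex. We explore $\C$ in depth-first order, so that its $n$ steps sum to $-1$. If all vertices are small, this sum exceeds its mean by about $K/16$. A large vertex has at least $K/4$ children in $\C$, except with probability $e^{-cK}$. If it does, the sum of the variables $\xi_i\one\{i\text{ is small}\}-1$ is at most $-K/4$, while its mean is $-nd$. Hoeffding's inequality thus gives
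\begin{equation}\label{eq:B}
\P(B)\le e^{-c\omega_j\kappa}.
\end{equation}
The probability that $\#\C=n$ and that there are two rare vertices is at most $n^2e^{-2\kappa}$.

In the remaining case, one vertex is rare, say in generation $h$, and all the others are small. Summing over its ancestral line gives a factor $e^{-\kappa}(1-d)^h$. At most $D+Ch$ subtrees hang off this line, and they must form a forest of $n-h-1$ small vertices. For $h\le n/2$, this has probability at most $C(D+h)n^{-3/2}$, by the hitting time formula. Summing over $h>\kappa$ gives at most
\[
Ce^{-\kappa}e^{-\kappa d/2}(D/d+d^{-2})n^{-3/2}+Ce^{-\kappa}e^{-nd/2}/d .
\]
Since $D/d+d^{-2}\le Cn$, comparison with \eqref{eq:cexlow} yields
\[
\P(\#\C=n,\ \C\text{ has no rare vertex in generations}\le\kappa)\le Ce^{-\omega_j/5}\pi_n\le4^{-j}\pi_n .
\]
On the other hand, $\T$ contains a rare vertex in generations at most $\kappa$ with probability at most $2^{\kappa+1}e^{-\kappa}\le2^{-j}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely for large $j$, the tree $\T$ contains no such vertex and $\P_\T(\#\C=n)\le2^{-j}\pi_n$. This is the first assertion.

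\paragraph{The annealed height.} Suppose that $\omega(x)/\log x\to\infty$, and let $h=10d^{-1}\log K$. Then $h=o(\kappa)$. Suppose that $\#\C=n$, that $H(\C)\ge h$, and that all vertices are small except for one rare vertex. Then a line of descent of at least $h/2-1$ small vertices starts either at the root or at a child of the rare vertex. A union bound over the depth-first index of the rare vertex and over the starting point bounds the probability by
\[
Cne^{-\kappa}(D+1)(1-d)^{h/2}=o(\pi_n).
\]
Hence $H(\C)/\kappa\to0$ in probability under $\P(\cdot\mid\#\C=n)$.

\paragraph{The quenched height.} Consider the branching process that keeps only the children of vertices with at most $3$ children. Its offspring variable is bounded, and has mean greater than $3/2$ if $K_1$ is large. Almost surely it survives from some vertex $u\in\T$. For large $j$ it then has at least $e^{3\kappa}$ vertices $v$ in generation $\ell=\lceil10\kappa\rceil$ of $\T$.

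By \eqref{eq:cexlow}, $\pi_{n-\ell}\ge2e^{-2\kappa}$. So, given $\F_\ell$, each such $v$ independently satisfies $\P_{\T^v}(\#\C=n-\ell)\ge e^{-2\kappa}$ with probability at least $e^{-2\kappa}$. By the Borel--Cantelli lemma, applied to each of the countably many possible $u$, some $v$ does so for all large $j$. Asking $\C$ to consist of the path to $v$ and a cluster above $v$, we obtain
\[
\P_\T(\#\C=n)\ge c_u8^{-\ell}e^{-2\kappa}\ge e^{-30\kappa}
\]
for large $j$, where $c_u>0$ depends on the path from $\rho$ to $u$. By \eqref{eq:B}, almost surely $\P_\T(B)\le2^je^{-c\omega_j\kappa}=o(e^{-30\kappa})$. Under $\P_\T(\cdot\mid\#\C=n)$, the cluster therefore contains a rare vertex with probability tending to one. All rare vertices of $\T$ lie beyond generation $\kappa$, so on this event $H(\C)>\kappa$.\qed

\end{document}
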